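\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}^{1}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\tKl}{\widetilde{\mathrm{Kl}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{R\Gamma_{\mathrm{c}}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hp}{hp}
\DeclareMathOperator{\spec}{sp}

\title{On the Hodge Numbers of Twisted Moments of Kloosterman Connections}
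\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hodge numbers of the moments of Kloosterman connections for every almost simple group, every representation and every Kummer twist. They are given by one closed formula built from the $q$-analogue of Weyl's dimension formula. The proof lets the twist travel once around the circle. As an application, the symmetric power moments of classical Kloosterman sums, twisted by a character of any order, are potentially automorphic.
\end{abstract}

\noindent\textbf{Keywords:} Hodge numbers, Kloosterman connection, Bessel moments, potential automorphy

\section{Introduction}

Let $G$ be a simply connected almost simple complex group with Coxeter number $h$, and let $V$ be an irreducible representation of $G$. Frenkel and Gross \cite{FG} attach to $V$ the connection
\[
\Kl_{V}=\Big(V\otimes\mathcal{O}_{\Gm},\ \mathrm{d}+(\mathsf{N}+z\mathsf{E})\frac{\mathrm{d}z}{z}\Big)
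\]
on the torus with coordinate $z$. Here $\mathsf{N}$ is the sum of the negative simple root vectors and $\mathsf{E}$ is a highest root vector. This is the analogue in characteristic zero of the Kloosterman sheaves of Heinloth, Ng\^o and Yun \cite{HNY}. For $s\in\Q$, put
\[
z^{-s}\Kl_{V}=\Big(\mathcal{O}_{\Gm},\ \mathrm{d}-s\frac{\mathrm{d}z}{z}\Big)\otimes\Kl_{V}.
\]
The cohomology $H^{1}_{\mathrm{dR,c}}(\Gm,z^{-s}\Kl_{V})$ is called a twisted moment. For $G=\mathrm{SL}_{2}$ and $V=\Sym^{k}$, its periods are expressed by the Bessel moments $\int_{0}^{\infty}I_{0}^{a}K_{0}^{k-a}t^{b}\,\mathrm{d}t$ with $b\in-1-2s+2\Z$. The case $s=0$ is studied by Fres\'an, Sabbah and Yu \cite{FSY,FSY2}, and the case $s=1/2$ by Chuang and Yu \cite{CY}. In this paper we treat all $G$, $V$ and $s$ together. Letting $s$ vary is also what gives access to the untwisted case.

\subsection{Known results and our results}

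The twisted moment underlies a mixed Hodge structure $H_{V,s}$ (Definition \ref{def:H}). We write $H^{\mathrm{mid}}_{V,s}$ for its quotient of top weight. If $hs\notin\Z$, then $H_{V,s}$ corresponds to the moment multiplied by a Gauss sum.

\subsubsection*{Hodge numbers of twisted moments}

Yun \cite{Yun} attaches Galois representations to the untwisted moments for all $G$ and $V$, and asks for automorphic descriptions of them. The Hodge numbers are the first invariant one needs for this. They give the weight of the expected automorphic form, the gamma factors and the critical points, and they decide whether automorphy theorems apply.

So far they have been computed only for special linear groups. The symmetric powers for $\mathrm{SL}_{2}$ are treated in \cite{FSY}, and their quadratic twist in \cite{LTY}. Qin \cite{Q1} treats $\Sym^{k}$ for $\mathrm{SL}_{n}$ when $n=3$ or $\gcd(k,n)=1$; see \cite{Q2} for some further cases. For general $G$, Qin, Sevenheck and Spacek \cite{QSS} compute the irregular Hodge numbers of the fibres of $\Kl_{V}$, as opposed to its cohomology.

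Let $\lambda$ be the highest weight of $V$ and $w=\langle\lambda,2\rho^{\vee}\rangle$. Let $d_{i}$ be the dimension of the eigenspace of $\rho^{\vee}$ on $V$ with eigenvalue $w/2-i$, so that
\[
P_{V}(q):=\sum_{i=0}^{w}d_{i}q^{i}=\prod_{\alpha>0}\frac{1-q^{\langle\lambda+\rho,\alpha^{\vee}\rangle}}{1-q^{\langle\rho,\alpha^{\vee}\rangle}}.
\]
For $i\in\Z$, define
\begin{equation}\label{eq:m}
m_{i}=\sum_{j\equiv i\bmod h}d_{j}\ -\ \frac{\dim V-\dim\ker(\mathsf{N}+\mathsf{E}\mid V)}{h},
\end{equation}
and put $m_{i}=0$ for $i\notin\Z$. As in \cite{Yun}, we assume that $\Kl_{V}$ has no trivial summand.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
For every rational number $0\leq s<1$,
\begin{equation}\label{eq:main}
\sum_{p}\dim\gr_{F}^{p}H_{V,s}\cdot q^{p}
=\frac{q^{\lceil hs\rceil}}{1+q+\cdots+q^{h-1}}
\Bigg(P_{V}(q)-\sum_{\frac{w}{2}-hs<i\leq\frac{w}{2}-hs+h}m_{i}q^{i}\Bigg).
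\end{equation}
\end{theorem}

We also determine the weight filtration, hence all mixed Hodge numbers. For the Hodge counterparts of Yun's representations, the result reads as follows.

\begin{corollary}[Corollary \ref{cor:zero}]
The Hodge structure $H^{\mathrm{mid}}_{V,0}$ has weight $w+1$, and for $p\leq\lceil w/2\rceil$,
\[
h^{p,w+1-p}=h^{w+1-p,p}=\sum_{l\geq1}(d_{p-lh}-d_{p-lh-1})-\delta_{p,\lceil w/2\rceil}\,m_{p}.
\]
\end{corollary}

\subsubsection*{Automorphy of twisted moments}

The symmetric power moments of classical Kloosterman sums are potentially automorphic by \cite{FSY}, and so are their quadratic twists by \cite{LTY}. Theorem \ref{intro:main} settles the characters of all remaining orders.

Let $n\geq3$ and $F=\Q(\mu_{n})$. For a prime $\mathfrak{p}\nmid2n$ of $F$, let $\chi$ be the $n$-th power residue character of the residue field $\mathbb{F}_{\mathfrak{p}}$, and let $\psi$ be a nontrivial additive character. Write $-\sum_{x\neq0}\psi(x+a/x)=\alpha_{a}+\beta_{a}$ with $\alpha_{a}\beta_{a}=\#\mathbb{F}_{\mathfrak{p}}$, and put
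\[
S_{k}(\mathfrak{p})=\sum_{a\in\mathbb{F}_{\mathfrak{p}}^{\times}}\chi(a)\sum_{i=0}^{k}\alpha_{a}^{i}\beta_{a}^{k-i},
\qquad
\tau(\mathfrak{p})=\sum_{a\in\mathbb{F}_{\mathfrak{p}}^{\times}}\chi^{2}(a)\psi(a).
\]

\begin{theorem}[Theorem \ref{thm:aut}]
For all $k\geq1$ and $n\geq3$, the numbers $S_{k}(\mathfrak{p})/\tau(\mathfrak{p})$ are, for almost all $\mathfrak{p}$, the Frobenius traces of a potentially automorphic compatible system of rank $\lfloor(k+1)/2\rfloor$ over $F$. Its $L$-function extends meromorphically to $\C$ and satisfies a functional equation.
\end{theorem}

We do not prove that these $L$-functions are entire, nor Deligne's conjecture relating their critical values to Bessel moments.

\subsection{Approach}

The works \cite{FSY,Q1} estimate the Hodge filtration on explicit de Rham classes, which requires control of the singularities of a hypersurface. We use no basis of the cohomology.

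In section \ref{sec:conn}, we write $H_{V,s}$ as the twisted cohomology of a Hodge module on the line. In section \ref{sec:flow}, we follow its Hodge polynomial as $s$ increases. The jumps are given by nearby cycles, by the degree computation used by Dettweiler and Sabbah \cite{DS}. The new point is that at $s\in\frac1h\Z$ the nearby cycles are the cohomology itself, up to a vanishing cycle term. The polynomial is therefore multiplied by $q$ exactly $h$ times in one period. Since it must return to its initial value, we get an equation that determines it from local data (Theorem \ref{thm:flow}).

In section \ref{sec:local}, we find the local data. At infinity we recover the result of \cite{QSS}, using their idea of starting from representations with Jordan blocks of distinct sizes. At finite points, an argument with highest weights shows that all vanishing cycles have the middle Hodge type. Section \ref{sec:hodge} proves the main formula and gives examples, and section \ref{sec:aut} proves automorphy. Appendix \ref{app} contains the product formulas for convolution.

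\section{The Kloosterman connections and their twisted moments}\label{sec:conn}

In this section, we collect the facts we need about $\Kl_{V}$ and the Fourier transform, and define $H_{V,s}$.

\subsection{Conventions}

We use Saito's mixed Hodge modules with rational coefficients \cite{Sa}. On a curve, a variation $\cV$ of weight $w-1$ gives the module $\cV[1]$ of weight $w$. Complex coefficients enter only through isotypic components of finite group actions. For example, $L_{s}=(\mathcal{O}_{\Gm},\mathrm{d}+s\,\mathrm{d}x/x)$ is such a component of a Kummer cover. It has type $(0,0)$ and depends only on $s\in\Q/\Z$. For a complex $H$ of mixed Hodge structures, and an integer $l\geq0$, put
\[
\hp(H)=\sum_{i,p}(-1)^{i}\dim\gr_{F}^{p}H^{i}\cdot q^{p},\qquad (l)_{q}=1+q+\cdots+q^{l-1}.
\]

Let $\psi_{c}$ and $\phi_{c}$ be the nearby and vanishing cycles at a point $c$, with unipotent parts $\psi_{c,1}$ and $\phi_{c,1}$. Their non-unipotent parts coincide. The Hodge numbers of $\psi_{c}$ are those of the general fibre of the variation. The stalk $i_{c}^{*}M$ is the complex $\psi_{c,1}M\to\phi_{c,1}M$ in degrees $-1,0$. If $M$ is pure of weight $w$, the weight filtration is the monodromy filtration, centred at $w-1$ on $\psi_{c}M$ and at $w$ on $\phi_{c,1}M$.

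\subsection{Properties of $\Kl_{V}$}

Let $[h]$ be the cover $t\mapsto z=t^{h}$ and $\tKl_{V}=[h]^{+}\Kl_{V}$. We use the following results of \cite{FG}.
\begin{itemize}
\item[(K1)] The monodromy of $\Kl_{V}$ at $0$ is principal unipotent. It has $d_{i}-d_{i-1}$ Jordan blocks of size $w+1-2i$ for $0\leq i\leq w/2$.
\item[(K2)] The element $X=h(\mathsf{N}+\mathsf{E})$ is regular semisimple. The exponential factors of $\tKl_{V}$ at infinity are the $e^{ct}$, where $c$ runs through the eigenvalues of $X$ on $V$.
\item[(K3)] The differential Galois group $G'$ is connected and almost simple. It equals $G$ in types $A_{2n}$, $C_{n}$, $B_{n}$ $(n\geq4)$, $G_{2}$, $F_{4}$, $E_{7}$ and $E_{8}$. We call these groups \emph{minimal}. In the other types, $G'$ is of minimal type, has the same Coxeter number and contains a principal $\mathrm{SL}_{2}$ of $G$, and the connection for $G$ is induced from the one for $G'$ (see also \cite[\S2.2]{QSS}).
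\end{itemize}

\subsection{Fourier transform}

Let $M$ be a Hodge module on the line $\A$ with coordinate $u$. Let $\widehat{M}$ be the restriction to $t\neq0$ of the Fourier transform of its $\mathcal{D}$-module, with kernel $e^{ut}$. The functor $M\mapsto\widehat{M}$ is exact, kills exactly the constant modules, and turns additive convolution into tensor product. A semisimple $\mathcal{D}$-module without constant summand is determined by $\widehat{M}$.

Call $M$ \emph{acyclic} if $\RG(\A,M)=0$. Suppose that $M$ is pure without constant summand. Then $\RG(\A,M)$ is concentrated in degree $0$. With $a\colon\A\to\mathrm{pt}$, the adjunction $M\to a^{!}a_{!}M$ defines a canonical extension
\begin{equation}\label{eq:Pi}
0\to C\to\Pi M\to M\to0,\qquad C=\Hc^{0}(\A,M)(1)\otimes\Q_{\A}[1],
\end{equation}
in which $\Pi M$ is acyclic. This is the compactly supported form of the projector of \cite{KS}.

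Let $\zeta\in\mu_{h}$ act by $(u,t)\mapsto(\zeta u,\zeta^{-1}t)$. If $M$ is equivariant, then $M|_{\Gm}$ descends to the torus with coordinate $x=u^{h}$, and $\widehat{M}$ descends to the torus with coordinate $z=t^{h}$. We recall three standard facts \cite{Ma}.
\begin{itemize}
\item[(F1)] The dimension of $\phi_{c}M$ is the multiplicity of $e^{ct}$ in $\widehat{M}$ at infinity.
\item[(F2)] Let $M$ be pure without constant summand, and let $\widehat{M}$ have unipotent monodromy at $0$. Then $M$ has unipotent monodromy at infinity, with the Jordan blocks of $\widehat{M}$ each shortened by one.
\item[(F3)] If $M$ is acyclic, the local system of $\widehat{M}$ near $t=0$ is the local system of $M$ near $u=\infty$, compatibly with $\mu_{h}$.
\end{itemize}
For (F3), note that the fibre of $\widehat{M}$ at $t$ is $\RG(Z,M)$, where $Z$ is the complement of a distant open half plane in the direction determined by $t$. For acyclic $M$, excision identifies it with the fibre of $M$ on that half plane.

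\subsection{The Hodge structure of a twisted moment}

\begin{proposition}\label{prop:M}
Let $G$ be minimal and $V$ irreducible. There is a unique $\mu_{h}$-equivariant pure Hodge module $M_{V}$ of weight $w$, without constant summand, such that $\widehat{M}_{V}\cong\tKl_{V}$ equivariantly.
\end{proposition}

\begin{proof}
We use \cite[Theorem 1]{HNY}, Zhu's comparison theorem \cite{Zhu} and the homogeneity in \cite[\S2.6]{Yun}; see \cite[\S\S2.3--2.4]{QSS}. They provide a $w$-dimensional open subset $\mathcal{X}$ of an affine Schubert variety, an action of $\mu_{h}$ on it, and an equivariant function $g\colon\mathcal{X}\to\A$, with the following property. The map $g_{!}\mathrm{IC}_{\mathcal{X}}\to g_{*}\mathrm{IC}_{\mathcal{X}}$ becomes an isomorphism after Fourier transform on $t\neq0$, and both sides become $\tKl_{V}$.

The source has weights $\leq w$ and the target has weights $\geq w$. Hence $\gr^{W}_{i}\mathcal{H}^{j}g_{!}\mathrm{IC}_{\mathcal{X}}$ is constant unless $(i,j)=(w,0)$. Take for $M_{V}$ the nonconstant part of this remaining piece.

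By (K3), $\tKl_{V}$ is irreducible. The homomorphisms between the perverse sheaves of two candidates therefore form a rational Hodge structure of rank one and weight zero, which is $\Q(0)$. This proves uniqueness.
\end{proof}

If $G$ is not minimal, decompose $V=\bigoplus V_{j}$ under $G'$, with corresponding integers $w_{j}\equiv w\bmod2$, and put $M_{V}=\bigoplus M_{V_{j}}((w_{j}-w)/2)$. See Remark \ref{rem:agree} for the comparison with other constructions. Let $\cM_{V}$ be the descent of $\Pi M_{V}|_{\Gm}$ to the coordinate $x$.

\begin{definition}\label{def:H}
For $s\in\Q$, put $H_{V,s}=\Hc^{0}(\Gm,\cM_{V}\otimes L_{s})(-1)$.
\end{definition}

\begin{lemma}\label{lem:comp}
For all $i$, there is an isomorphism of complex vector spaces
\[
\Hc^{i}(\Gm,\cM_{V}\otimes L_{s})\cong H^{i+1}_{\mathrm{dR,c}}(\Gm,z^{-s}\Kl_{V}).
\]
If $V^{G'}=0$, both sides vanish for $i\neq0$.
\end{lemma}

\begin{proof}
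The right side is the $\mu_{h}$-invariant part of the compactly supported cohomology of $\Pi M_{V}\otimes e^{ut}t^{-hs}$ on $\A\times\Gm$.

If $hs\notin\Z$, the locus $u=0$ contributes nothing. On $u\neq0$, put $v=ut$. The kernel becomes $e^{v}v^{-hs}\cdot x^{s}$, and $e^{v}v^{-hs}$ has one-dimensional cohomology, in degree one.

If $hs\in\Z$, we may add the locus $t=0$ by acyclicity. Integration over $t$ then gives $i_{0}^{*}\Pi M_{V}(-1)[-2]$. By acyclicity again, this is $\RG(\Gm,\Pi M_{V})(-1)[-1]$. Now take isotypic parts.

Finally, if $V^{G'}=0$, then $\Kl_{V}$ has no constituent of rank one, which gives the vanishing.
\end{proof}

\section{Variation of the twist}\label{sec:flow}

In this section, $M$ is any acyclic $\mu_{h}$-equivariant Hodge module on $\A$, and $\cM$ is the descent of $M|_{\Gm}$. We compute
\[
E_{s}=q\cdot\hp\RG(\Gm,\cM\otimes L_{s})
\]
from local data at $0$ and $\infty$.

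\subsection{Jumps of the Hodge polynomial}

Let $\cV$ be a polarizable variation of Hodge structure on $U=\PP\setminus\Sigma$, and let $v$ be the Hodge polynomial of its fibre. Let $\overline{\cV}$ be its Deligne extension with residues in $(0,1]$, and put $D=\sum_{p}\deg\gr_{F}^{p}\overline{\cV}\cdot q^{p}$. The filtered complex $\overline{\cV}\to\overline{\cV}\otimes\Omega^{1}(\log\Sigma)$ computes $\RG(U,\cV)$ with its Hodge filtration \cite[\S3.11]{Sa}. The Riemann--Roch formula therefore gives
\begin{equation}\label{eq:RR}
\hp\RG(U,\cV)=(1-q)D+\big(1-(\#\Sigma-1)q\big)v.
\end{equation}

Put $\Psi_{c}^{s}=\hp\psi_{c,1}(\cM\otimes L_{s})$ for $c=0,\infty$. These polynomials vanish for all but finitely many $s\in\Q/\Z$. We write $s+$ and $s-$ for rational numbers slightly above and slightly below $s$.

\begin{lemma}\label{lem:jump}
As a function of $s\in\Q$, the polynomial $E_{s}$ is a step function of period $1$, and
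\[
E_{s+}-E_{s}=-q(1-q)\Psi_{0}^{s},\qquad E_{s}-E_{s-}=q(1-q)\Psi_{\infty}^{s}.
\]
\end{lemma}

\begin{proof}
All terms are additive in $\cM$, and punctual modules contribute a constant to $E_{s}$. So we may replace $\cM$ by the extension by zero of $\cV[1]$, with $\cV$ pure and $0,\infty\in\Sigma$. In \eqref{eq:RR} for $\cV\otimes L_{s}$, only $D$ depends on $s$.

The relevant extension is the lattice of $\cV$ with residues in $(-s,1-s]$ at $0$ and in $(s,1+s]$ at $\infty$. From $s$ to $s+$, the lattice at $0$ grows, and the filtered quotient is $\psi_{0,1}(\cM\otimes L_{s})$. From $s-$ to $s$, the lattice at $\infty$ shrinks, and the filtered quotient is $\psi_{\infty,1}(\cM\otimes L_{s})$. Thus $D$ changes by $\Psi_{0}^{s}$ and by $-\Psi_{\infty}^{s}$, respectively. The shift $[1]$ reverses the signs.
\end{proof}

\subsection{One turn around the circle}

If $hs\notin\Z$, put $\Phi^{s}=\Psi_{0}^{s}$. If $hs\in\Z$, then $[h]^{*}L_{s}$ extends to $\A$ as the constant sheaf with a character of $\mu_{h}$. In that case let $\Phi^{s}$ be the Hodge polynomial of the invariants in $\phi_{0,1}(M\otimes[h]^{*}L_{s})$. As $s$ runs through $\Q/\Z$, the spaces just used form a decomposition of $\phi_{0}M$. The monodromy in $u$ has the single eigenvalue $e^{2\pi\sqrt{-1}hs}$ on the summand indexed by $s$.

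\begin{theorem}\label{thm:flow}
For every $s\in\Q$,
\[
E_{s}=\frac{q^{\lceil hs\rceil}}{(h)_{q}}\Bigg(\sum_{s-1<a\leq s}q^{1-\lceil ha\rceil}\Psi_{\infty}^{a}-\sum_{s-1\leq a<s}q^{-\lfloor ha\rfloor}\Phi^{a}\Bigg).
\]
\end{theorem}

\begin{proof}
Suppose that $ha\in\Z$. The module $M'=M\otimes[h]^{*}L_{a}$ is acyclic, so $\RG(\Gm,M')\cong i_{0}^{*}M'[-1]$. Taking invariants gives
\[
E_{a}=q(\Psi_{0}^{a}-\Phi^{a}).
\]
Inserting this in Lemma \ref{lem:jump}, we obtain $E_{a+}=qE_{a}-q(1-q)\Phi^{a}$. If $ha\notin\Z$, the lemma reads $E_{a+}=E_{a}-q(1-q)\Phi^{a}$.

Put $\widetilde{E}_{a}=q^{-\lceil ha\rceil}E_{a}$. The function $\lceil ha\rceil$ is left continuous and has right limit $\lfloor ha\rfloor+1$. Hence in both cases
\[
\widetilde{E}_{a+}-\widetilde{E}_{a}=-(1-q)q^{-\lfloor ha\rfloor}\Phi^{a},\qquad
\widetilde{E}_{a}-\widetilde{E}_{a-}=(1-q)q^{1-\lceil ha\rceil}\Psi_{\infty}^{a}.
\]
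The sum of all jumps between $s-1$ and $s$ is $\widetilde{E}_{s}-\widetilde{E}_{s-1}$. Since $E_{s-1}=E_{s}$, this equals $(1-q^{h})\widetilde{E}_{s}$. The formula follows.
\end{proof}

\section{The local Hodge data}\label{sec:local}

In this section, we compute the terms of Theorem \ref{thm:flow} for $\Pi M_{V}$. Call a Hodge module $M$ \emph{unipotent} if it is pure, has no constant summand, and $\widehat{M}$ has unipotent monodromy at $0$. For such $M$ of weight $w$, we use two invariants.

The first is
\[
R(M)=\hp\RG(\A,M)-q\cdot\hp(i_{u}^{*}M),\qquad u\text{ general}.
\]
This expression makes sense for complexes, is additive, and vanishes on constant modules. So $R(M)/q$ is the Hodge polynomial of the general fibre of the variation defined by $\Pi M$.

The second is the spectrum. Let $n(c,p,\beta)$ be the dimension of $\gr_{F}^{p}$ of the generalized eigenspace of the monodromy on $\phi_{c}M$ for the eigenvalue $e^{2\pi\sqrt{-1}\beta}$, where $0\leq\beta<1$. In the group ring of $\C\times\Q$, put
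\[
\spec(M)=\sum_{c,p,\beta}n(c,p,\beta)\,[c,\ p+\beta-w/2].
\]
By Proposition \ref{prop:conv}, two unipotent modules have a unipotent convolution $M\star M'$, and both $R$ and $\spec$ are multiplicative.

\subsection{Nearby cycles at infinity}

Let $M$ be unipotent of weight $w$. For $l\geq2$, let $J_{l}$ be the graded piece of weight $w+1-l$ of the monodromy invariants in $\psi_{\infty}M$. Let $J_{1}=H^{0}(\PP,j_{!*}M)$, which is pure of weight $w$. Since $M$ has no constant summand, the sequence
\[
0\to(\text{invariants in }\psi_{\infty}M)\to\Hc^{0}(\A,M)\to J_{1}\to0
\]
is exact. So the $J_{l}$ are the graded pieces of $\Hc^{0}(\A,M)$. The primitive decomposition gives $\hp\psi_{\infty}M=\sum_{l}\hp(J_{l})(l-1)_{q}$. Therefore
\begin{equation}\label{eq:RJ}
R(M)=\sum_{l\geq1}\hp(J_{l})\,(l)_{q}.
\end{equation}
The dimension of $J_{l}$ is the number of Jordan blocks of size $l$ of $\widehat{M}$. For $l\geq2$ this is (F2). The case $l=1$ follows because $R(M)$ at $q=1$ is the rank of $\widehat{M}$, by (F3).

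We say that $M$ is \emph{of Tate type} if each $J_{l}$ has Hodge type $(p,p)$. Put
\[
P(M)=\sum_{l}\dim J_{l}\cdot q^{(w+1-l)/2}(l)_{q}.
\]
This is multiplicative by the Clebsch--Gordan rule, and $P(M_{V})=P_{V}$ by (K1).

\begin{lemma}\label{lem:tate}
A unipotent module $M$ is of Tate type if and only if $R(M)=P(M)$. Modules of Tate type are stable under $\star$ and direct summands. If $H$ is a pure rational Hodge structure and $H\otimes M$ is nonzero and of Tate type, then $H$ has type $(p,p)$ and $M$ is of Tate type.
\end{lemma}

\begin{proof}
The Hodge numbers of $J_{l}$ are symmetric about $p_{l}=(w+1-l)/2$. By \eqref{eq:RJ}, the second moment about $w/2$ of the coefficients of $R(M)$ exceeds that of $P(M)$ by
\[
\sum_{l}l\sum_{p}(p-p_{l})^{2}\dim\gr_{F}^{p}J_{l}.
\]
This proves the first assertion, and stability under $\star$ follows. Stability under summands is clear. If $H\otimes J_{l}$ is nonzero and has a single Hodge type, then so does each factor, and this type is $(p,p)$ by Hodge symmetry.
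\end{proof}

\begin{proposition}[compare {\cite[Theorem 1.1]{QSS}}]\label{prop:inf}
Every $M_{V}$ is of Tate type, so $R(M_{V})=P_{V}$. If $G$ is minimal and $V\otimes V'=\bigoplus U^{\oplus n_{U}}$, then $M_{V}\star M_{V'}$ is a direct sum of Tate twists of the $M_{U}$, with multiplicities $n_{U}$.
\end{proposition}

\begin{proof}
We may assume that $G$ is minimal. The $\mathcal{D}$-modules of the $M_{U}$ are then simple and pairwise distinct. So any convolution of modules $M_{V}$ has the form $\bigoplus_{U}H_{U}\otimes M_{U}$, where $H_{U}$ is a pure rational Hodge structure whose rank is the multiplicity of $U$. A faithful representation contains every irreducible one in some tensor power. By Lemma \ref{lem:tate}, both assertions follow once we find a faithful $V$ with $M_{V}$ of Tate type.

If the Jordan blocks of $\mathsf{N}$ on $V$ have distinct sizes, then each $J_{l}$ has rank at most one, so $M_{V}$ is of Tate type. This applies to the standard representations in types $A$, $B$ and $C$, to the adjoint representations of $G_{2}$, $F_{4}$ and $E_{8}$, and to the $56$-dimensional representation of $E_{7}$, whose blocks have sizes $28$, $18$ and $10$.

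These are faithful except in type $B$. There we have shown that $M_{U}$ is of Tate type for all representations $U$ of the orthogonal group. For the spin representation $S$, the product $S\otimes S$ is a multiplicity free sum of such $U$. The spaces $H_{U}$ have rank one, so $M_{S}\star M_{S}$ is of Tate type. Hence $R(M_{S})^{2}=P(M_{S})^{2}$, and $R(M_{S})=P(M_{S})$.
\end{proof}

\begin{remark}\label{rem:agree}
By Lemma \ref{lem:tate}, $M_{V}$ is the only module of Tate type and weight $w$ with Fourier transform $\tKl_{V}$, even if $G$ is not minimal. In particular, for $\mathrm{SL}_{n}$ it agrees up to a Tate twist with the summand of a convolution power of the standard module, which is the construction underlying \cite{FSY,Q1,Q2}.
\end{remark}

\subsection{Vanishing cycles at finite points}

\begin{proposition}\label{prop:fin}
For every $c\in\C$, the Hodge structure $\phi_{c}M_{V}$ has type $(\lfloor w/2\rfloor,\lfloor w/2\rfloor)$, and the monodromy acts on it by $(-1)^{w}$.
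\end{proposition}

\begin{proof}
We may assume that $G$ is minimal. Call a term $[c,\gamma]$ of $\spec(M_{V})$ \emph{bad} if $\gamma\neq0$. It suffices to show that there are no bad terms. Indeed, the monodromy then has the single eigenvalue $(-1)^{w}$, and the Hodge filtration has its only jump at $\lfloor w/2\rfloor$. The nilpotent part of the monodromy shifts this filtration, so it vanishes, and $\phi_{c}M_{V}$ is pure of weight $2\lfloor w/2\rfloor$.

Take weights with respect to the maximal torus centralizing $X$. By (K2) and (F1), the first coordinates of the terms of $\spec(M_{V})$ are the numbers $\mu(X)$, where $\mu$ runs through the weights of $V$ with multiplicity. Choose a real linear form $\eta$ on $\C$ with $\eta(\alpha(X))\neq0$ for all roots $\alpha$. It defines a system of positive roots. Write $M_{\lambda}$ for the module attached to the representation with highest weight $\lambda$ for this system.

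Define the \emph{depth} of a term $[c,\gamma]$ of $\spec(M_{\lambda})$ to be $\eta(\lambda(X))-\eta(c)$. All depths lie in the discrete monoid generated by the positive numbers $\eta(\alpha(X))$. There is exactly one term of depth zero, and it is not bad. Indeed, it comes from a rational Hodge structure of rank one. This has monodromy $1$ and weight $w$, or monodromy $-1$ and weight $w-1$, and in both cases $p+\beta=w/2$.

Suppose that bad terms exist. Let $\epsilon>0$ be the least depth of a bad term, over all $\lambda$. Let $b(\lambda)$ be the number of bad terms of depth $\epsilon$ in $\spec(M_{\lambda})$. Tate twists do not change the spectrum, so Propositions \ref{prop:inf} and \ref{prop:conv} give
\[
\spec(M_{\lambda})\spec(M_{\lambda'})=\spec(M_{\lambda+\lambda'})+\sum_{\mu<\lambda+\lambda'}n_{\mu}\spec(M_{\mu}).
\]
We count the bad terms of depth $\epsilon$ on both sides, measuring depth from $\lambda+\lambda'$. On the left, such a term is the product of a bad term of depth $\epsilon$ with the term of depth zero. On the right, the bad terms of $\spec(M_{\mu})$ have depth greater than $\epsilon$ when $\mu<\lambda+\lambda'$. Hence
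\[
b(\lambda+\lambda')=b(\lambda)+b(\lambda').
\]
But $b(\lambda)$ is at most the number of weights of depth $\epsilon$ in a Verma module, counted with multiplicity. This bound is independent of $\lambda$. So $b=0$, which contradicts the choice of $\epsilon$.
\end{proof}

\section{Hodge numbers of twisted moments}\label{sec:hodge}

In this section, we combine the preceding results and give examples. We assume that $V^{G'}=0$.

\subsection{The main formula}

\begin{theorem}\label{thm:main}
Let $0\leq s<1$ be rational. Put $w_{s}=w+1$ if $hs\in\Z$, and $w_{s}=w+2$ otherwise.
\begin{enumerate}
\item The Hodge polynomial of $H_{V,s}$ is given by \eqref{eq:main}.
\item The weights of $H_{V,s}$ are at most $w_{s}$. The part of weight less than $w_{s}$ has only Hodge types $(p,p)$, and its Hodge polynomial is
\[
m_{w/2-hs}\,q^{\lceil w/2\rceil}+\delta_{s,0}\sum_{0\leq i\leq w/2}(d_{i}-d_{i-1})q^{i}.
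\]
\end{enumerate}
\end{theorem}

Accordingly, $H^{\mathrm{mid}}_{V,s}$ means the graded piece of weight $w_{s}$.

\begin{proof}
(1) Apply Theorem \ref{thm:flow} to $\Pi M_{V}$. By Lemma \ref{lem:comp}, $E_{s}=\hp H_{V,s}$. By (K1) and (F3), $\cM_{V}$ has unipotent monodromy at $x=\infty$. So $\Psi_{\infty}^{a}=0$ for $a\notin\Z$, and $q\Psi_{\infty}^{0}=P_{V}$ by Proposition \ref{prop:inf}.

We have $\phi_{0}\Pi M_{V}=\phi_{0}M_{V}$. By Proposition \ref{prop:fin}, $\Phi^{a}$ vanishes unless $ha=w/2-i$ for an integer $i$. In that case $\Phi^{a}=m'_{i}q^{\lfloor w/2\rfloor}$ for an integer $m'_{i}$ depending only on $i\bmod h$, and $q^{-\lfloor ha\rfloor}\Phi^{a}=m'_{i}q^{i}$. This gives \eqref{eq:main} with $m'_{i}$ in place of $m_{i}$.

Since $E_{s}$ is a Laurent polynomial, the numerator in \eqref{eq:main} vanishes at all nontrivial $h$-th roots of unity. Therefore $\sum_{j\equiv i}d_{j}-m'_{i}$ is independent of $i$. By (F1) and (K2), $\sum_{i\bmod h}m'_{i}=\dim\ker X$. Comparing with \eqref{eq:m}, we get $m'_{i}=m_{i}$.

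(2) The module $M_{V}$ has no punctual or Kummer summand, since these have Fourier transforms of rank one. The constant module $C$ in \eqref{eq:Pi} descends to a constant module, because $\cM_{V}$ is unipotent at infinity. So $C$ affects $H_{V,s}$ only when $s=0$.

Suppose that $hs\notin\Z$. Then $H_{V,s}(1)$ is an extension of an intersection cohomology group on $\PP$, pure of weight $w$, by the local monodromy invariants at $0$ and $\infty$. There are none at $\infty$. By Proposition \ref{prop:fin}, those at $0$ have Hodge polynomial $\Phi^{s}$. They occur only for odd $w$, and then have type $(\frac{w-1}{2},\frac{w-1}{2})$ and dimension $m_{w/2-hs}$. Twisting by $(-1)$ gives the claim.

Suppose that $hs\in\Z$. By acyclicity, $H_{V,s}(1)$ is an isotypic part of $\mathcal{H}^{-1}i_{0}^{*}\Pi M_{V}$. This group is an extension of $\mathcal{H}^{-1}i_{0}^{*}M_{V}$ by the fibre of $C$. After twisting by $(-1)$, the fibre of $C$ is $\Hc^{0}(\A,M_{V})$. Its graded pieces are the $J_{l}$, which give the sum in the statement by Proposition \ref{prop:inf} and (K1).

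Since $M_{V}$ is a middle extension, $\mathcal{H}^{-1}i_{0}^{*}M_{V}$ is the kernel of the logarithm $N$ of the monodromy on $\psi_{0,1}M_{V}$, and $\operatorname{im}N\cong\phi_{0,1}M_{V}(1)$. Proposition \ref{prop:fin} gives $N^{2}=0$. So $\ker N/\operatorname{im}N$ is pure of weight $w-1$. The space $\operatorname{im}N$ is zero for odd $w$ and has type $(\frac w2-1,\frac w2-1)$ for even $w$. Its isotypic part has dimension $m_{w/2-hs}$. Twisting by $(-1)$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:zero}
For $p\leq\lceil w/2\rceil$, the Hodge numbers of $H^{\mathrm{mid}}_{V,0}$ are
\[
h^{p,w+1-p}=h^{w+1-p,p}=\sum_{l\geq1}(d_{p-lh}-d_{p-lh-1})-\delta_{p,\lceil w/2\rceil}\,m_{p}.
\]
\end{corollary}

\begin{proof}
Expand \eqref{eq:main} using $1/(h)_{q}=(1-q)\sum_{l\geq0}q^{lh}$, and subtract the part of lower weight. For odd $w$, use $d_{(w+1)/2}=d_{(w-1)/2}$. The symmetry holds because $H^{\mathrm{mid}}_{V,0}$ is a rational Hodge structure.
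\end{proof}

\subsection{Examples}

For $G=\mathrm{SL}_{n}$ and $V=\Sym^{k}$, the polynomial $P_{V}$ is the Gaussian binomial coefficient $\binom{k+n-1}{k}_{q}$. The dimension of $\ker X$ is the number of multisets of $k$ elements of $\mu_{n}$ with sum zero. Corollary \ref{cor:zero} thus removes the restrictions on $(n,k)$ in \cite{Q1}.

The table lists some cases for which Yun predicts elliptic or Siegel modular forms \cite[\S1]{Yun}. In each case the nonzero Hodge numbers of $H^{\mathrm{mid}}_{V,0}$ equal one, and the rank agrees with the one he states.
\[
\begin{array}{c|c|c|c}
G&\text{highest weight}&w+1&p\text{ with }h^{p,w+1-p}=1\\ \hline
\mathrm{SL}_{3}&2\omega_{1}+2\omega_{2}&9&3,\ 6\\
\mathrm{SL}_{4}&4\omega_{1}&13&4,\ 9\\
\mathrm{Sp}_{4}&3\omega_{2}&13&4,\ 9\\
G_{2}&\omega_{1}+\omega_{2}&17&6,\ 7,\ 10,\ 11\\
G_{2}&3\omega_{1}&19&6,\ 8,\ 11,\ 13\\
G_{2}&2\omega_{2}&21&6,\ 8,\ 13,\ 15
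\end{array}
\]

\begin{corollary}\label{cor:sl2}
Let $G=\mathrm{SL}_{2}$ and $V=\Sym^{k}$ with $k\geq1$, and let $0\leq s<1$. If $k$ is odd, then
\[
\hp H_{V,s}=q^{\lceil2s\rceil}(1+q^{2}+\cdots+q^{k-1}).
\]
If $k$ is even, let $e$ be the even integer with $\frac k2-2s<e\leq\frac k2-2s+2$. Then
\[
\hp H_{V,s}=q^{\lceil2s\rceil}\Bigg(\sum_{\substack{0\leq i<e\\ i\text{ even}}}q^{i}+\sum_{\substack{e<i<k\\ i\text{ odd}}}q^{i}\Bigg).
\]
In particular, each $\gr_{F}^{p}H_{V,s}$ has dimension at most one. If $2s\notin\Z$, then $H_{V,s}$ is pure of weight $k+2$.
\end{corollary}

\begin{proof}
Here $h=2$, $w=k$ and $P_{V}=(k+1)_{q}$. We have $m_{i}=1$ if $k$ and $i$ are both even, and $m_{i}=0$ otherwise. For even $k$, one checks that $0\leq e\leq k$. Now apply Theorem \ref{thm:main}.
\end{proof}

For $s=0$ this recovers the Hodge numbers in \cite{FSY}. For $s=1/2$ and $k=4,6$, it gives $q+q^{4}$ and $q+q^{3}+q^{6}$, in agreement with the modular forms of weights $4$ and $6$ found in \cite{LTY}.

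\section{Automorphy of twisted moments}\label{sec:aut}

In this section, we apply Corollary \ref{cor:sl2} to the sums $S_{k}(\mathfrak{p})$. We use the terminology of \cite[\S\S2.1, 5.1]{BLGGT} and the following theorem of Patrikis and Taylor \cite[Theorem 2.1, Corollary 2.2]{PT}.

\emph{Let $\mathcal{R}$ be a pure, regular, totally odd, polarized weakly compatible system over a CM field. Over some finite Galois CM extension, $\mathcal{R}$ is a direct sum of systems attached to cuspidal automorphic representations. Its completed $L$-function extends meromorphically to $\C$ and satisfies}
\begin{equation}\label{eq:FE}
\Lambda(\mathcal{R},\sigma)=\varepsilon(\mathcal{R},\sigma)\,\Lambda(\mathcal{R}^{\vee},1-\sigma).
\end{equation}

\begin{theorem}\label{thm:aut}
Let $k\geq1$, $n\geq3$ and $F=\Q(\mu_{n})$. There is a weakly compatible system $\mathcal{R}$ over $F$, of rank $\lfloor(k+1)/2\rfloor$ and pure of weight $k$, whose trace of geometric Frobenius at almost every $\mathfrak{p}$ is $S_{k}(\mathfrak{p})/\tau(\mathfrak{p})$. It is regular, polarized and totally odd. Hence it is potentially automorphic in the above sense and satisfies \eqref{eq:FE}.
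\end{theorem}

\begin{proof}
\emph{The variety.} Let $g=\sum_{i=1}^{k}(y_{i}+y_{i}^{-1})$ on $\Gm^{k}$, and consider the smooth $\Q$-variety
\[
Y=\{(y,\xi)\in\Gm^{k}\times\Gm\mid\xi^{n}=g(y)^{2}\}.
\]
The group $\Gamma=\mathfrak{S}_{k}\times\mu_{2}\times\mu_{n}$ acts by permuting the $y_{i}$, by $y\mapsto-y$, and by scaling $\xi$. For $a\in(\Z/n)^{\times}$, let $W_{a}$ be the part of $\Hc^{*}(Y)$ on which $\mathfrak{S}_{k}$ acts by the sign, $\mu_{2}$ acts trivially, and $\mu_{n}$ acts by the character corresponding to $L_{a/n}$.

The sign part of $g_{!}\Q[k]$ is a summand of a $k$-fold convolution. By Proposition \ref{prop:conv}, it is pure of weight $k$ modulo constants. Its Fourier transform is $\tKl_{V}$ for $V=\Sym^{k}$, via the substitution $x_{i}=ty_{i}$ in $\sum(x_{i}+z/x_{i})$. By Proposition \ref{prop:M}, it agrees with $M_{V}$ modulo constants. Equivariant constant modules descend to extensions of $L_{0}$ and $L_{1/2}$, which have no cohomology after twisting by $L_{a/n}$. Hence $W_{a}$ is concentrated in degree $k$, and
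\[
W_{a}\cong H_{V,a/n}(1).
\]
By Corollary \ref{cor:sl2}, it is pure of weight $k$ and rank $\lfloor(k+1)/2\rfloor$, with Hodge numbers at most one.

\emph{The compatible system.} Choose a $\Gamma$-equivariant smooth projective compactification $\overline{Y}$ over $\Q$ with normal crossing boundary. By purity, $W_{a}$ embeds in $H^{k}(\overline{Y})$. Its image is an isotypic part of the kernel of restriction to the normalized boundary. This description holds in every realization and is respected by the comparison isomorphisms.

So the $\ell$-adic realizations are representations of $\mathrm{Gal}(\overline{\Q}/F)$ which are de Rham above $\ell$. Outside a finite set independent of $\ell$, they are unramified and pure of weight $k$ at primes not dividing $\ell$, and crystalline at primes dividing $\ell$. At each embedding of $F$, their Hodge--Tate numbers are the Hodge numbers of some $W_{a}$. They are therefore regular.

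At a good prime $\mathfrak{p}$, take the component $W$ given by the Kummer sheaf $\mathcal{L}_{\chi^{-1}}(g^{2})$. Let $\mathcal{K}$ be the Kloosterman sheaf of rank two. The substitution $v=tg(y)$, as in Lemma \ref{lem:comp}, gives
\[
\Hc^{1}(\Gm,\Sym^{k}\mathcal{K}\otimes\mathcal{L}_{\chi})\cong W\otimes\Hc^{1}(\Gm,\mathcal{L}_{\psi}\otimes\mathcal{L}_{\chi^{2}}),
\]
and shows that the other cohomology groups vanish. Thus the Frobenius trace on $W$ is $S_{k}(\mathfrak{p})/\tau(\mathfrak{p})$. The same formula holds over all finite extensions of $\mathbb{F}_{\mathfrak{p}}$. These quotients do not depend on $\psi$, so they lie in $\Q(\mu_{n})$, and they do not depend on $\ell$. The semisimplifications therefore form a weakly compatible system $\mathcal{R}$.

\emph{The polarization.} A $\Gamma$-invariant ample class defined over $\Q$ gives a polarization $Q$ of $H^{k}(\overline{Y})$. It is $(-1)^{k}$-symmetric, and Galois equivariant with values in $\Q_{\ell}(-k)$. It is nondegenerate on the rational Hodge substructure $\bigoplus_{a}W_{a}$, and it pairs $W_{a}$ with $W_{-a}$.

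Any complex conjugation $c$ exchanges the $\ell$-adic realizations of $W_{a}$ and $W_{-a}$. So $\langle x,y\rangle=Q(x,cy)$ is a perfect pairing on $W$, and
\[
\langle y,x\rangle=(-1)^{k}Q(cx,y)=Q(x,cy)=\langle x,y\rangle.
\]
It is equivariant with multiplier $\mathrm{cyc}^{-k}$ when the second variable carries the conjugate action. Extend this multiplier to the maximal real subfield $F^{+}$ as $\mathrm{cyc}^{-k}\delta_{F/F^{+}}^{k+1}$, which takes the value $-1$ at every $c$. Thus $W$ is polarized and totally odd.

The pairing passes to the semisimplification. Indeed, for a maximal isotropic subrepresentation $U$, one replaces $W$ by the orthogonal sum of $U^{\perp}/U$, which is semisimple, and the hyperbolic space on the semisimplification of $U$. The theorem of Patrikis and Taylor now applies.
\end{proof}

\appendix

\section{Convolution of Hodge modules on the line}\label{app}

Let $\mathrm{s}\colon\mathbb{A}^{2}\to\A$ be the sum map. We use Saito's Thom--Sebastiani theorem in the form of \cite[Theorem 1.2]{MSS}. At a point $(c,c')$, it identifies the vanishing cycles of $M\boxtimes M'$ along $\mathrm{s}$ with $\phi_{c}M\otimes\phi_{c'}M'$, in such a way that the numbers $p+\beta$ of section \ref{sec:local} add. Formulas of the following kind also appear in \cite{DS,DR}.

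\begin{proposition}\label{prop:conv}
Let $M$ and $M'$ be unipotent of weights $w$ and $w'$. Modulo constant modules, $\mathrm{s}_{!}(M\boxtimes M')$ is a unipotent module $M\star M'$ of weight $w+w'$. Moreover,
\[
\spec(M\star M')=\spec(M)\spec(M'),\qquad R(M\star M')=R(M)R(M').
\]
\end{proposition}

\begin{proof}
Embed $\mathbb{A}^{2}$ in $\PP\times\A$ by $(u_{1},u_{2})\mapsto(u_{1},u_{1}+u_{2})$. Near each point of the boundary $\{\infty\}\times\A$, the module $M\boxtimes M'$ is lisse off the boundary. Hence the cone of $\mathrm{s}_{!}\to\mathrm{s}_{*}$ is constant, and the boundary contributes no vanishing cycles. The first fact and the weight argument of Proposition \ref{prop:M} give $M\star M'$, with Fourier transform $\widehat{M}\otimes\widehat{M}'$. The second fact, proper base change and the Thom--Sebastiani theorem give the formula for $\spec$.

For $R$, put $A=M[-1]$ and $\theta(A)=\hp\RG(\A,A)$. Let $v$ be the Hodge polynomial of the general fibre of $A$, so that $R(M)=qv-\theta(A)$. Let $\Delta$ be the degree polynomial of the Hodge bundles of the Deligne extension with residues in $[0,1)$. The monodromy at infinity is unipotent, so \eqref{eq:RR} becomes
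\[
\theta(A)=(1-q)\Delta+qv+\sum_{c\in\A}\kappa_{c},\qquad
\kappa_{c}=\hp(i_{c}^{*}A)-(1-q)\hp(\psi_{c,1}M)-qv.
\]
The local term $\kappa_{c}$ vanishes where $A$ is lisse. Tensoring with a variation that is lisse at $c$ multiplies $\kappa_{c}$ by the Hodge polynomial of that variation.

Let $A'$ be the pullback of $M'[-1]$ by $u_{1}\mapsto u-u_{1}$. For general $u$, the finite singularities of $A$ and $A'$ are disjoint, and both are unipotent at infinity. So the Deligne extension of $A\otimes A'$ is the filtered tensor product of the two extensions, with degree polynomial $\Delta v'+v\Delta'$. It follows that
\[
\theta(A\otimes A')=v'\theta(A)+v\theta(A')-qvv'.
\]
The left side is $\hp$ of the stalk of $\mathrm{s}_{!}(M\boxtimes M')$ at $u$. By the K\"unneth formula,
\[
R(M\star M')=\theta(A)\theta(A')-q\,\theta(A\otimes A')=\big(qv-\theta(A)\big)\big(qv'-\theta(A')\big).\qedhere
\]
\end{proof}

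\end{document}
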